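\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Exp}{Example}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dv}{\operatorname{div}_M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Density and ambient dimension]{A short proof that density bounds
the ambient dimension for mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Calle's theorem that an $n$-dimensional ancient
mean curvature flow with density ratios at most $V$ lies in a subspace whose
dimension is bounded in terms of $n$ and $V$. The proof applies to Brakke
flows and gives the bound $e(n+2)V$, which is optimal up to a universal factor.
\end{abstract}

\maketitle

\section{Introduction}

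Our subject is the number of dimensions that an ancient mean curvature flow
can occupy. Let $\MM=(M_t)_{t<0}$ be a family of $n$-dimensional submanifolds
of $\RR^{n+k}$ whose velocity is the mean curvature vector $H$. As in
\cite{C}, we call $\MM$ well-defined if each $M_t$ has no boundary in
$\RR^{n+k}$ and has finite mass in $B_{2\sqrt{-2nt}}$. The absence of boundary
has its usual meaning, that the flow is properly immersed. We also allow weak
solutions in the sense of Brakke \cite{B}.

The size of $\MM$ at scale $r$ is measured by Ecker's density ratio
$r^{-n}\cA(\MM\cap E_r)$, whose definition is recalled in Section~2. It equals
$1$ for a static plane through the origin. We prove the following.

\begin{Thm}\label{thm1}
Let $\MM$ be a well-defined ancient mean curvature flow, or an ancient integral
Brakke flow, of dimension $n\ge1$ in $\RR^{n+k}$. Suppose that
\[
\frac{\cA(\MM\cap E_r)}{r^n}\le V<\infty\qquad\text{for all } r>0 .
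\]
Then there is a linear subspace of dimension at most $e(n+2)V$ that contains
$M_t$ for every $t<0$.
\end{Thm}

This contains the main theorem of Calle \cite{C}, in which the ratios are also
assumed to be at least $1$ and each $M_t$ is placed in an affine subspace of
dimension at most $(n+1)\frac{n}{n-1}2^{5n+12}V$.

Calle adapts a method of Colding and Minicozzi \cite{CM1}. She orthogonalizes
solutions of the heat equation at every scale, selects good scales, and
estimates a Bergman kernel on shells of a heat-ball. Colding and Minicozzi
\cite{CM2} later proved a bound $C_n\sup_t\lambda(M_t)$, where $\lambda$ is the
entropy and $C_n$ is unspecified. They use Gaussian inner products on time
slices, a similar selection of scales, a localization inequality and a
space-time mean value inequality. Kunikawa \cite{K} showed that this supremum
is the limit of Ecker's ratios, provided that Huisken's Gaussian integral is
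finite on every time slice. He left open whether bounded ratios force that
finiteness.

Our proof consists of two short lemmas and a comparison of determinants.
Lemma~\ref{lem1} bounds Gaussian integrals by $V$, with no finiteness
assumption. Lemma~\ref{lem2} is a pointwise estimate for linear functions that
can be integrated over a whole time slice. It takes the place of the shells,
the localization inequality and the space-time mean value inequality, and no
scales have to be selected. We do not treat the functions of higher polynomial
growth that are also studied in \cite{C,CM2}.

Several ingredients are borrowed. Playing a Bergman kernel bound against the
growth of a Gram determinant goes back to Li \cite{L} and to \cite{CM1}, and the
Gaussian version of the determinant step is in \cite{CM2}. The calculation in
Lemma~\ref{lem1} is a variant of the one behind Ecker's local monotonicity
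formula \cite{E1}. Lemma~\ref{lem2} is an extrinsic analogue of Wang's
dimension-free Harnack inequality \cite{W}, which is a standard source of heat
kernel bounds; see \cite{CT} for evolving metrics.

Section~2 recalls the formulas that we need. In Section~3 we reduce
Theorem~\ref{thm1} to a second theorem and outline the argument. The lemmas are
proved in Section~4, and the second theorem in Section~5.

\section{Preliminaries}

Let $\mu_t$ be the area measure of $M_t$. We write $D$ for the Euclidean
gradient, $\nabla$ and $D^\perp$ for its tangential and normal parts, and $\dv$
for the tangential divergence. Given $s<t<0$, a \emph{test function} is a
nonnegative $C^2$ function with compact support in $\RR^{n+k}\times[s,t]$. The
integral form of the flow and the divergence theorem state that
\begin{gather}
\int\phi\,d\mu_t-\int\phi\,d\mu_s\le\int_s^t\!\!\int
\bigl(\partial_t\phi+H\cdot D\phi-|H|^2\phi\bigr)\,d\mu_\tau\,d\tau,
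\label{flow}\\
\int(\dv X+H\cdot X)\,d\mu_\tau=0 \label{div}
\end{gather}
for test functions $\phi$ and compactly supported $C^1$ vector fields $X$.

For $a>0$ and $t<0$ put
\[
G_a(x)=(4\pi a)^{-n/2}e^{-|x|^2/4a},\qquad \psi(x,t)=\log G_{-t}(x),\qquad
\psi_r=\psi+n\log r .
\]
Differentiation gives
\begin{equation}\label{psi}
\partial_t\psi+\dv D\psi=-|D\psi|^2 .
\end{equation}
The heat-ball is $E_r=\{\psi_r>0\}$, and Ecker's quantity \cite{E1} is
\[
\cA(\MM\cap E_r)=\iint_{\MM\cap E_r}
\bigl(|\nabla\psi|^2+|H|^2\psi_r\bigr)\,d\mu_t\,dt .
\]

The heat operator $\frac{d}{dt}-\Delta$ of the flow acts on ambient functions
as $Lu=\partial_tu-\dv Du$. We call a test function $u$ a \emph{subsolution} if
$Lu\le0$. For a subsolution, Huisken's weighted monotonicity formula
(\cite{H}, \cite[Theorem 4.13]{E2}) gives
\begin{equation}\label{mono}
\int u\,G_a(x-y)\,d\mu_t\le\int u\,G_{a+t-s}(x-y)\,d\mu_s
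\end{equation}
for all $a>0$ and $y\in\RR^{n+k}$. To see this, let
$\Phi(x,\tau)=G_{a+t-\tau}(x-y)$, and add \eqref{div} with
$X=uD\Phi-\Phi Du$ to \eqref{flow} with $\phi=u\Phi$. By \eqref{psi} the
integrand becomes $\Phi\,(Lu-u|H-D^\perp\log\Phi|^2)\le0$. Letting $a\to0$ in
\eqref{mono} yields the mean value inequality
\begin{equation}\label{mvi}
u(y,t)\le\int u\,G_{t-s}(x-y)\,d\mu_s\qquad\text{for } y\in M_t .
\end{equation}

We obtain subsolutions from Brakke's shrinking spheres. The function
$\rho(x,\tau)=|x|^2+2n(\tau-s)$ satisfies $L\rho=0$, and so does every affine
function $\ell(x)$. Since $Lf(h)=f'(h)Lh-f''(h)|\nabla h|^2$,
\begin{equation}\label{cut}
f(\ell-\eps\rho)\ \text{ is a subsolution}
\end{equation}
whenever $\eps>0$ and $f$ is a convex $C^2$ function vanishing on $(-\infty,0]$.

All of this holds for weak solutions. An integral Brakke flow is a family of
Radon measures $\mu_t$ satisfying \eqref{flow} that are, for almost every time,
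integral varifolds satisfying \eqref{div}. We set
$M_t=\operatorname{spt}\mu_t$. The vector $H$ is normal almost everywhere
\cite[Chapter 5]{B}, so the proof of \eqref{mono} is unchanged. The limit
$a\to0$ gives \eqref{mvi} wherever $\mu_t$ has a tangent plane of multiplicity
at least $1$, hence for almost every $t$ and $\mu_t$-almost every $y$. Any
$(y,t)$ with $y\in M_t$ is a limit of such points from earlier times. Otherwise
some ball about $y$ would have measure zero at almost every slightly earlier
time, and then also at time $t$ by \eqref{flow}. Thus \eqref{mvi} holds in
general, by continuity. From now on $\MM$ may be smooth or weak.

\begin{Exp}
Take $p$ disjoint static $n$-planes in general position in a space of large
dimension, one of them through the origin. Each contributes at most $r^n$ to
$\cA(\MM\cap E_r)$, so we may take $V=p$. Their affine hull has dimension
$(n+1)p-1$. Hence the bound in Theorem~\ref{thm1} can be improved by at most a
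universal factor.
\end{Exp}

\section{Structure of the proof}

Lemma~\ref{lem1} below shows that the hypothesis of Theorem~\ref{thm1} implies
that of the next theorem. It is therefore enough to prove the latter.

\begin{Thm}\label{thm2}
Suppose that the ancient flow $\MM$ satisfies
\begin{equation}\label{gauss}
\int G_a\,d\mu_t\le V\qquad\text{whenever } t<0 \text{ and } a\ge -t .
\end{equation}
Then all the $M_t$ lie in one linear subspace of dimension at most $e(n+2)V$.
\end{Thm}

The integral in \eqref{gauss} is at most the entropy of $M_t$, so this also
gives the codimension bound of \cite{CM2} with $C_n=e(n+2)$.

To prove Theorem~\ref{thm2}, we consider the Gaussian second moments $J_j$ of
the flow at the times $(n+2)^jt_0$, as bilinear forms on the span of $M_{t_0}$.
Let $m$ be the dimension of this span. By scaling, $\det J_j$ grows no faster
than $(n+2)^{jm}$. On the other hand, Lemma~\ref{lem2} shows that the trace of
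$J_j$ with respect to $J_{j+1}$ is at most $eV$, so the determinant is
multiplied by at least $(m/eV)^m$ at every step. Comparing the two rates
bounds $m$.

\section{General constructions}

We first pass from heat-balls to Gaussians.

\begin{Lem}\label{lem1}
If $\cA(\MM\cap E_r)\le Vr^n$ for all $r>0$, then \eqref{gauss} holds.
\end{Lem}

\begin{proof}
We begin with $a=-t$. Let $F(z)=e^z-1-z$ for $z>0$ and $F(z)=0$ for $z\le0$.
Then, almost everywhere,
\begin{equation}\label{F}
F'\ge0,\qquad F''-F'\le\mathbf 1_{\{z>0\}},\qquad F'-F\le z_+ .
\end{equation}
Convolution with a mollifier supported in $[0,\delta]$ preserves \eqref{F} and
the vanishing on $(-\infty,0]$. So in proving \eqref{FA} below we may treat $F$
as smooth, and let $\delta\to0$ afterwards.

Let $r^2>-4\pi t$. The test function $\phi=F(\psi_r)$ vanishes at time
$s=-r^2/4\pi$. Add \eqref{div} with $X=D\phi$ to \eqref{flow}. By \eqref{psi},
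the resulting integrand is
\begin{align*}
\partial_t\phi&+\dv D\phi+2H\cdot D\phi-|H|^2\phi\\
&=F''|\nabla\psi|^2-F'|D\psi|^2+2F'H\cdot D^\perp\psi-F|H|^2\\
&=(F''-F')|\nabla\psi|^2+(F'-F)|H|^2-F'|H-D^\perp\psi|^2 .
\end{align*}
It vanishes outside $E_r$, and by \eqref{F} it is at most
$|\nabla\psi|^2+|H|^2\psi_r$ inside. Hence
\begin{equation}\label{FA}
\int F(\psi_r)\,d\mu_t\le\cA(\MM\cap E_r)\le Vr^n .
\end{equation}
As $r\to\infty$ we have $r^{-n}F(\psi_r)\to e^\psi=G_{-t}$ pointwise, so
Fatou's lemma gives $\int G_{-t}\,d\mu_t\le V$ for every $t<0$.

Now let $c=a+t>0$. For $s<t$ put $\eps=c/s^2$ and $u=(1-\eps\rho)_+^3$, which
is a subsolution by \eqref{cut}. We have $u(x,s)\le e^{-\eps|x|^2}$ and
$G_{c-s}\le e^{\eps|x|^2}G_{-s}$. Therefore \eqref{mono} gives
\[
\int u\,G_a\,d\mu_t\le\int u\,G_{c-s}\,d\mu_s\le\int G_{-s}\,d\mu_s\le V .
\]
As $s\to-\infty$ we have $u(\cdot,t)\to1$ pointwise, and Fatou's lemma finishes
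the proof.
\end{proof}

The second lemma moves the center of the Gaussian in \eqref{mvi} from $y$ to
the origin.

\begin{Lem}\label{lem2}
Let $s<t<0$ and $a=t-s$. For all $y\in M_t$ and $\xi\in\RR^{n+k}$,
\[
(\xi\cdot y)^2\le e^{|y|^2/2a}\int(\xi\cdot x)^2\,G_a\,d\mu_s .
\]
\end{Lem}

\begin{proof}
We may assume $\xi\cdot y\ge0$. Given $\eps>0$, choose a smooth convex $f$ with
$(z-\eps)_+\le f(z)\le z_+$, and set
\[
v=f(\xi\cdot x-\eps\rho),\qquad b=\frac{y}{2a},\qquad
g(x,\tau)=e^{-b\cdot x-|b|^2(\tau-s)} .
\]
By \eqref{cut}, $v$ is a subsolution. If $b^T$ is the tangential part of $b$,
then $\nabla g=-g\,b^T$ and $Lg=-(|b|^2+|b^T|^2)g\le-2|b^T|^2g$. Thus
\begin{align*}
L(v^2g)&=g\,\bigl(2vLv-2|\nabla v|^2\bigr)+v^2Lg-4v\,\nabla v\cdot\nabla g\\
&\le-2g\,|\nabla v-v\,b^T|^2\le0,
\end{align*}
and \eqref{mvi} applies to $v^2g$. Since
\[
g(y,t)=e^{-3|y|^2/4a}\qquad\text{and}\qquad
g(x,s)\,G_a(x-y)=e^{-|y|^2/4a}\,G_a(x),
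\]
it reads $v(y,t)^2\le e^{|y|^2/2a}\int v^2G_a\,d\mu_s$. Finally,
$0\le v(x,s)\le|\xi\cdot x|$, and $v(y,t)\to\xi\cdot y$ as $\eps\to0$.
\end{proof}

\section{Proof of the dimension bound}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma~\ref{lem2}, a vector orthogonal to $M_s$ is orthogonal to every later
$M_t$. The linear spans of the time slices are therefore nested, and it
suffices to bound the dimension $m$ of the span $W$ of a single slice
$M_{t_0}$. Assume $m\ge1$.

For $j\ge0$ let $t_j=(n+2)^jt_0$ and $a_j=\frac{n+1}{n+2}|t_j|$, so that
$t_j-t_{j+1}=a_{j+1}=(n+2)a_j$. Define symmetric bilinear forms on $W$ by
\[
J_j(\xi,\eta)=\int(\xi\cdot x)(\eta\cdot x)\,G_{a_j}\,d\mu_{t_j},
\]
and take determinants in a Euclidean orthonormal basis of $W$. Since
$(1+\frac2n)a_j>|t_j|$, hypothesis \eqref{gauss} gives
\begin{equation}\label{int}
\int e^{|x|^2/2a_{j+1}}\,G_{a_j}\,d\mu_{t_j}
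=\Bigl(1+\frac2n\Bigr)^{n/2}\int G_{(1+\frac2n)a_j}\,d\mu_{t_j}\le eV .
\end{equation}
Using $z\le e^z$, we deduce $J_j(\xi,\xi)\le2eVa_{j+1}|\xi|^2$. Hence, with $C$
independent of $j$,
\begin{equation}\label{upper}
\det J_j\le C\,(n+2)^{jm}.
\end{equation}

Lemma~\ref{lem2} says that
\begin{equation}\label{point}
(\xi\cdot y)^2\le e^{|y|^2/2a_{j+1}}\,J_{j+1}(\xi,\xi)
\qquad\text{for } y\in M_{t_j},\ \xi\in W .
\end{equation}
The form $J_0$ is positive definite because $M_{t_0}$ spans $W$. By
\eqref{point} and induction, so is every $J_j$. Choose a $J_{j+1}$-orthonormal
basis $\xi_1,\dots,\xi_m$ of $W$ that diagonalizes $J_j$, and put
$K(y)=\sum_i(\xi_i\cdot y)^2$. The vector $\xi=\sum_i(\xi_i\cdot y)\,\xi_i$
satisfies $\xi\cdot y=J_{j+1}(\xi,\xi)=K(y)$, so \eqref{point} gives
$K(y)\le e^{|y|^2/2a_{j+1}}$ on $M_{t_j}$. The arithmetic--geometric mean
inequality and \eqref{int} now yield
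\[
\frac{\det J_j}{\det J_{j+1}}=\prod_{i=1}^mJ_j(\xi_i,\xi_i)
\le\Bigl(\frac1m\int K\,G_{a_j}\,d\mu_{t_j}\Bigr)^m
\le\Bigl(\frac{eV}{m}\Bigr)^m .
\]
Iterating this and using \eqref{upper}, we find
\[
0<\det J_0\le C\,\Bigl(\frac{e(n+2)V}{m}\Bigr)^{jm}\qquad\text{for all } j .
\]
Letting $j\to\infty$ shows that $m\le e(n+2)V$.
\end{proof}

Together with Lemma~\ref{lem1}, this proves Theorem~\ref{thm1}.

\end{document}
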